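\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introremark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\Qb}{{\breve{\mathbb{Q}}_p}}
\newcommand{\Cp}{{\mathbb{C}_p}}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
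\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Shtg}{\mathrm{Sht}^{\mathrm{geo}}_{G,b,\mu,\infty}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Components of moduli of $p$-adic shtukas.]{A short computation of the geometric connected components of moduli spaces of $p$-adic shtukas.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gleason's theorem describing the geometric connected components of a moduli space of $p$-adic shtukas at infinite level, with their $G(\Qp)\times G_b(\Qp)\times W_E$-action, for HN-irreducible $(G,b,\mu)$. The proof works for all quasi-split $G$ and all $\mu$. It stays in the generic fiber, and it uses no affine Deligne--Lusztig varieties, specialization maps, local models or crystalline representations.
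\end{abstract}

\maketitle
\tableofcontents

\subsection*{Introduction.}
The local Shimura varieties predicted by Rapoport and Viehmann \cite{RV14} were constructed by Scholze and Weinstein \cite{SW20}, as special cases of moduli spaces of $p$-adic shtukas. According to \cite[Conjecture 4.30]{RV14}, their geometric connected components should be governed by a determinant map. For unramified groups Gleason \cite{Gle26} proved a precise form of this, by way of integral models and their special fibers. The aim of this article is to give a short proof of his theorem.

Let $G$ be a quasi-split connected reductive group over $\Qp$, let $\mu$ be a conjugacy class of geometric cocharacters with reflex field $E$, and let $b\in B(G,\mu)$. The space $\Shtg$ over $\Spd\Cp$ classifies modifications $\calE_1\dashrightarrow\calE_b$ of $G$-bundles on the Fargues--Fontaine curve that are bounded by $\mu$. It carries commuting right actions of $G(\Qp)$, of the $\sigma$-centralizer $G_b(\Qp)$ and of the Weil group $W_E$. Let $G^+\subseteq G(\Qp)$ be the image of $G^\scn(\Qp)$, and let $G(\Qp)_\circ=G(\Qp)/G^+$. This abelian group receives a determinant map $\det_b^\circ$ from $G_b(\Qp)$ and a norm map $\Nm^{E,\circ}_\mu$ from $E^\times$. Both are recalled in \S\ref{general}, where we also fix the sign of the reciprocity character $\Art_E:W_E\to E^\times$.

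\begin{introtheorem}\label{main}
Suppose that $G$ is quasi-split and that $(G,b,\mu)$ is HN-irreducible. Let $s\in\pi_0(\Shtg)$.
\begin{enumerate}
\item The group $G^+$ acts trivially on $\pi_0(\Shtg)$, and $G(\Qp)_\circ$ acts simply transitively.
\item For $j\in G_b(\Qp)$ we have $s\star j=s\star\det_b^\circ(j^{-1})$.
\item For $\gamma\in W_E$ we have $s\star\gamma=s\star\Nm^{E,\circ}_\mu(\Art_E(\gamma))$.
\end{enumerate}
\end{introtheorem}

\begin{introremark}
For unramified $G$ this is \cite[Theorem 1]{Gle26}. Part (1) is also known whenever $G^\ad$ has no anisotropic factors \cite{GLX}. What we offer is the proof. We neither use nor reprove the results on specialization maps in \cite[Theorems 2 and 3]{Gle26}.
\end{introremark}

Earlier proofs descend from the work of de Jong \cite{dJ95} and Chen \cite{Che14} on Rapoport--Zink spaces. One has to show that $G(\Qp)$ is transitive on components and that the stabilizer $H$ of a component is large. In \cite{Gle26}, open stabilizers are obtained from Chen's generic crystalline representations. To go further, Gleason compares with the connected components of affine Deligne--Lusztig varieties \cite{CKV15,Nie18}, using his theory of kimberlites and the unibranchness of local models, and he concludes with a theorem of Margulis. Gleason and Louren\c{c}o \cite{GL} later proved directly that $p$-adic period domains are connected, which gives the transitivity. With this, Gleason, Lim and Xu \cite{GLX} turned the components of affine Deligne--Lusztig varieties from an input into a consequence. They still work with generic crystalline representations and the specialization map.

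Our observation is that the geometry behind the transitivity already determines $H$. If a second group acts on a $G(\Qp)$-torsor and commutes with $G(\Qp)$, then it acts on components through $N(H)/H$, where $N(H)$ is the normalizer. We use this three times. Suppose that $G$ is adjoint and simple.

First, a part of $\Shtg$ fibers over a $G(\Qp)$-torsor $Z$ on a Fargues--Scholze chart of $\Bun_G$. An inner form $J'$ of a proper Levi subgroup acts on $Z$ with smooth quotient. So the stabilizer of a component of $Z$ has open normalizer, and it has codimension at most $\dim J'<\dim G$. Since $\Lie G$ is simple, this stabilizer is open. Second, if $b$ is not basic, the fibration has connected fibers and $H$ is open too. A point that comes from a proper Levi subgroup shows that the center of this Levi normalizes $H$, and so $H$ contains two opposite unipotent radicals. Third, if $b$ is basic, then $G_b(\Qp)$ is also transitive on components, so $H$ is normal. The first step shows that it is non-trivial. In both cases Tits' simplicity theorem gives $H\supseteq G^+$.

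In \S\ref{semistable} we list the foundational results that we quote, and we prove that the period domains we need are connected. This statement and the strategy of its proof are due to Gleason and Louren\c{c}o \cite{GL}, who credit the basic case to Hansen and Weinstein. We shorten their argument by inducting along one well-chosen maximal parabolic, which avoids dimension estimates on $\Bun_P$. The new argument is in \S\ref{simple}. In \S\ref{general} we deduce Theorem \ref{main}, following the reduction to tori in \cite{Gle26}.

\section{Notation.}\label{notation}

We let $C$ and $C'$ denote algebraically closed non-archimedean extensions of $\Cp$. Unless stated otherwise, all v-stacks are over $\Spd C$. Topological terms refer to the underlying space $|Y|$, and connected spaces are non-empty. We identify a locally profinite group with its v-sheaf. \emph{Smooth} means $\ell$-cohomologically smooth for a fixed $\ell\neq p$, and a \emph{smooth diamond} is a locally spatial diamond that is smooth over $\Spd C$. Surjections of v-stacks induce quotient maps of topological spaces, and smooth maps are universally open \cite[Propositions 12.9, 23.11]{Sch17}. In particular, a map that is v-locally a product with a smooth diamond is open.

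Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$ over $\Qp$, and take $\mu\in X_*(T)$ dominant. Let $\Gamma$ be the absolute Galois group of $\Qp$ and let $V=X_*(T)_{\mathbb R}^\Gamma$. For $\lambda\in X_*(T)$ we write $\bar\lambda\in V$ for its Galois average and $\lambda^\natural$ for its class in $\pi_1(G)_\Gamma$. Fix an inner product on $X_*(T)_{\mathbb R}$ invariant under $\Gamma$ and the Weyl group.

Let $\Delta$ be the set of $\Gamma$-orbits of simple roots. An orbit $i\in\Delta$ gives a linear form $\alpha_i$ on $V$ and an averaged coroot $\alpha_i^\vee\in V$, and $\alpha_i$ is a positive multiple of $(\alpha_i^\vee,-)$. In the span of the $\alpha_i^\vee$, let $(e_i)$ be the basis dual to $(\alpha_i^\vee)$, and put $c_i(v)=(v,e_i)$. Thus $v=v_G+\sum_i c_i(v)\alpha_i^\vee$ with $v_G$ central. Let $M_i$ be the standard Levi subgroup attached to $\Delta\setminus\{i\}$. For $M=M_i$, the central part and the coefficients of $v$ computed in $M$ are
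\begin{equation}\label{projection}
v_M=v_G+c_i(v)\frac{e_i}{|e_i|^2},\qquad c^M_j(v)=c_j(v)-c_i(v)\frac{(e_i,e_j)}{|e_i|^2}\quad(j\neq i).
\end{equation}

We always represent a class in $B(G)$ by an element $b\in G(\Qb)$ whose Newton homomorphism $\nu_b$ is a dominant element of $V$. Such a $b$ centralizes $\nu_b$ \cite[\S6]{Kot85}. Let $\Delta(b)=\{i\mid\alpha_i(\nu_b)>0\}$. Then $b\in M_i(\Qb)$ for $i\in\Delta(b)$, and $b$ is basic if and only if $\Delta(b)=\emptyset$. The Kottwitz map $\kappa_G$ identifies the set of basic classes with $\pi_1(G)_\Gamma$. For every $b$, the elements $\kappa_G(b)$ and $\nu_b$ agree in $\pi_1(G)_\Gamma\otimes\mathbb R$.

\begin{definition}
The triple $(G,b,\mu)$ is \emph{HN-irreducible} if $\kappa_G(b)=\mu^\natural$ and $c_i(\bar\mu-\nu_b)>0$ for all $i\in\Delta$. It is \emph{positive} if $c_i(\bar\mu-\nu_b)>0$ for all $i\in\Delta(b)$.
\end{definition}

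Positivity places no condition on $\kappa_G(b)$. It holds if the triple is HN-irreducible, and it holds for every $\mu$ if $b$ is basic.

The subgroup $G^+\subseteq G(\Qp)$ is closed and normal. We use two facts from \cite{Tit64,PR85}, valid because $G$ is quasi-split. The group $G^+$ is perfect. If $G$ is adjoint and $\Qp$-simple, then every non-trivial normal subgroup of $G(\Qp)$ contains $G^+$; we call this \emph{Tits' theorem}.

\section{Torsors and semistable loci.}\label{semistable}

\subsection{Recollections on $G$-bundles and modifications.}
Let $X_S$ be the Fargues--Fontaine curve of a perfectoid space $S$ over $\Spd C$, with its divisor $\infty$. As in \cite{FS,Gle26}, an isocrystal of slope $\lambda$ gives a vector bundle of slope $-\lambda$. We quote the following results.

\begin{enumerate}
\item[(R1)] \cite[Theorems III.0.2, IV.1.19, Proposition IV.1.22]{FS}. The stack $\Bun_G$ is a smooth Artin v-stack of dimension $0$, stratified by $B(G)$. On it $\kappa_G$ is locally constant and the Newton point is upper semicontinuous, so a quasicompact open meets finitely many strata. The stratum of $b$ is smooth of dimension $-\langle2\rho,\nu_b\rangle$. If $b$ is basic, the stratum is open and equal to $[\Spd C/G_b(\Qp)]$.

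\item[(R2)] \cite[Proposition II.2.5]{FS}. For $\lambda\geq0$, classes in $H^1(X_S,\calO(\lambda))$ vanish v-locally on $S$. The sheaf $S\mapsto H^0(X_S,\calO(\lambda))$ is $\Qp$ for $\lambda=0$, is a smooth diamond for $\lambda>0$, and is a perfectoid open polydisc for $0<\lambda\leq1$.

\item[(R3)] \cite[Lecture 19]{SW20}, \cite[\S III.3, Proposition VI.2.4, \S VI.5]{FS}. Let $\Gr_G=LG/L^+G$ be the $B^+_{\mathrm{dR}}$-Grassmannian, let $\xi\in B_{\mathrm{dR}}^+(C)$ be a uniformizer, and let $\Gr_{G,\mu}=L^+G\cdot\mu(\xi)^{-1}$. Reduction modulo $\xi$ makes $\Gr_{G,\mu}$ an iterated bundle of affine spaces over a flag variety, and it is a connected smooth diamond. It is open and dense in the proper spatial diamond $\Gr_{G,\leq\mu}$. The Demazure resolution is a surjection onto $\Gr_{G,\leq\mu}$ from an iterated $\mathbb P^1$-bundle. Given $b$, Beauville--Laszlo glueing identifies points $x$ of $\Gr_G$ with modifications $\calE_x\dashrightarrow\calE_b$ at $\infty$. On $\Gr_{G,\leq\mu}$ we have $\kappa_G(\calE_x)=\kappa_G(b)-\mu^\natural$.

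\item[(R4)] \cite[Example V.3.4, Proposition V.3.5, Theorem V.3.7]{FS}. Let $P=MU$ be a parabolic subgroup of $G$, and let $b'\in M(\Qb)$ be basic in $M$. Suppose that all slopes of $\calE_{b'}\times^M\Lie U$ are negative. Let $\tM$ classify $P$-bundles with an isomorphism between the induced $M$-bundle and $\calE_{b'}$. Then $\tM$ is a smooth diamond, and $[\tM/M_{b'}(\Qp)]\to\Bun_G$ is smooth and representable in locally spatial diamonds.
\end{enumerate}

Given $Y\to\Bun_G$, the \emph{semistable locus} $Y^\sst\subseteq Y$ is the open preimage of the basic strata. If $\kappa_G$ vanishes on $Y$, then by (R1) the trivializations of the bundle form a $G(\Qp)$-torsor over $Y^\sst$.

\subsection{Connected components of torsors.}

\begin{lemma}\label{fibration}
Let $f:Y'\to Y$ be an open and surjective map of small v-sheaves whose fiber over every point $\Spd C'\to Y$ is connected. Then $\pi_0(f)$ is bijective.
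\end{lemma}
\begin{proof}
Suppose that the preimage of a component $Y^0$ is a disjoint union of two non-empty relatively open sets. Their images are open in $Y^0$ and cover it, so they meet. The intersection is stable under generalization, so it contains a point of rank one. The fiber over this point is disconnected, a contradiction.
\end{proof}

We call a locally spatial diamond \emph{tame} if it receives a surjection of v-sheaves from a smooth diamond. By (R3), $\Gr_{G,\leq\mu}$ is tame. Anything separated and \'etale over a tame diamond is tame.

Tame diamonds are locally connected. Indeed, let $f:W\to\Spd C$ be a quasicompact open in a smooth diamond. Then $R\Gamma(W,\Fl)$ is dual to $Rf_!Rf^!\Fl$, which is perfect by \cite[Proposition 23.12]{Sch17}. So $W$ has finitely many components. Thus smooth diamonds are locally connected, and this property passes to quotient spaces.

\begin{lemma}\label{torsor}
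Let $Y$ be tame and let $Z\to Y$ be a torsor under a locally profinite group $\Pi$. Let $Z^0\subseteq|Z|$ be a connected component and let $H\subseteq\Pi$ be its stabilizer, a closed subgroup.
\begin{enumerate}
\item For every compact open subgroup $K\subseteq\Pi$ the set $Z^0K$ is open.
\end{enumerate}
Suppose moreover that $Y$ is connected.
\begin{enumerate}\setcounter{enumi}{1}
\item The group $\Pi$ is transitive on $\pi_0(Z)$, and the resulting map $c:|Z|\to H\backslash\Pi$ is continuous.
\item Let a topological group $J$ act continuously on $|Z|$ on the left, commuting with $\Pi$. Then there is a continuous homomorphism $r:J\to N_\Pi(H)/H$ with $c(jx)=r(j)c(x)$.
\item Let $f:\Pi\to\Pi'$ be a continuous homomorphism of locally profinite groups. The component of $Z\times^\Pi\Pi'$ containing the image of $Z^0$ has stabilizer $\overline{f(H)}$.
\end{enumerate}
\end{lemma}
When $Y$ is connected we call $H$ the \emph{monodromy group} of $Z$. By (2) it is well defined up to conjugacy.
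\begin{proof}
(1) The space $Z/K$ is separated and \'etale over $Y$, so its components are open. Let $S\subseteq|Z|$ be the preimage of the component below $Z^0$. Then $S$ is open and $S/K$ is connected. It suffices to find a connected set $F\subseteq S$ that meets every $K$-orbit, since then a translate of $F$ lies in $Z^0$ and $S=Z^0K$.

Call a closed set $F\subseteq S$ a block if it meets every orbit and each translate $Fk$ is equal to $F$ or disjoint from it. Orbits are quasicompact, so Zorn's lemma gives a minimal block $F$. Its stabilizer $K_F$ is closed in $K$. The map $F/K_F\to S/K$ is a continuous closed bijection, so $F/K_F$ is connected. Since $F\to F/K_F$ is open and closed, every non-empty clopen set $W\subseteq F$ meets every $K_F$-orbit. Fix $x\in F$. Applying this to symmetric differences shows that $W$ is determined by the clopen subset $\{k\mid xk\in W\}$ of $K_F$. Hence $W$ has only finitely many $K_F$-translates. A minimal non-empty intersection of these translates is a block. So $W=F$, and $F$ is connected.

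(2) By (1), the $\Pi$-saturations of the components of $Z$ are open. Any two are equal or disjoint, and $|Z|/\Pi=|Y|$ is connected, so there is only one. The map $c$ is continuous because $c^{-1}(HgK)=Z^0gK$ is open.

(3) The component $jZ^0$ again has stabilizer $H$, so it equals $Z^0n$ with $n\in N_\Pi(H)$. Put $r(j)=Hn$. This is a homomorphism with the stated property. It is continuous because $r(j)=c(jx)$ for $x\in Z^0$.

(4) The stabilizer is closed and contains $f(H)$. Conversely, $(x,g')\mapsto f(c(x))g'$ descends to a continuous equivariant map from $|Z\times^\Pi\Pi'|$ to the totally disconnected space $\overline{f(H)}\backslash\Pi'$.
\end{proof}

\subsection{Semistable loci in smooth families.}
The next lemma is a form of the connectedness criterion of \cite[Corollary 4.11]{Han21}.

\begin{lemma}\label{purity}
Let a locally profinite group $J$ act on a connected smooth diamond $Y$. Suppose we are given a map $[Y/J]\to\Bun_G$ that is smooth and representable in locally spatial diamonds. Then $Y^\sst$ is connected and dense in $Y$.
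\end{lemma}
\begin{proof}
Let $W$ be a smooth diamond with a smooth map to $\Bun_G$, and let $\iota:W^{b'}\to W$ be the preimage of a non-basic stratum. By (R1), $W^{b'}$ is smooth of codimension $d=\langle2\rho,\nu_{b'}\rangle\geq1$. Comparing dualizing complexes shows that $R\iota^!\Fl$ is concentrated in degree $2d\geq2$. So removing a closed non-basic stratum does not change $H^0(-,\Fl)$. We remove these strata one at a time on each quasicompact open. This gives $H^0(W',\Fl)=H^0(W'^{\,\sst},\Fl)$ for all open $W'\subseteq W$. Consequently:
\begin{itemize}
\item[$(*)$] the semistable locus is dense, and two disjoint open sets whose union is the semistable locus have disjoint closures.
\end{itemize}

Preimages under open maps commute with closures, so $(*)$ descends along open surjections. Pulling back a smooth cover of $\Bun_G$, we obtain $(*)$ for $[Y/K]$, for every compact open subgroup $K\subseteq J$. The underlying space of this stack is the connected space $|Y|/K$. Hence $Y^\sst$ is dense in $Y$, and $|Y^\sst|/K$ is connected for every $K$. A component of $Y^\sst$ is open and closed, so it is stable under some $K$. It is therefore all of $Y^\sst$.
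\end{proof}

\subsection{Parabolic cells.}\label{cells}
Let $M=M_i$, and suppose that
\begin{equation}\label{hyp}
b\in M(\Qb)\quad\text{and}\quad c_i(\bar\mu-\nu_b)>0.
\end{equation}
Let $P=MU$ be the parabolic subgroup for which the roots in $U$ are \emph{negative}. Let $\Gr_{P,\mu}=L^+P\cdot\mu(\xi)^{-1}$, with its projection $q:\Gr_{P,\mu}\to\Gr_{M,\mu}$. We regard $\calE_b$ as an $M$-bundle, a $P$-bundle or a $G$-bundle as needed. Let $\calU=\calE_b\times^MU$, a group scheme over the curve, and let $\calN\subseteq\Aut(\calE_b)$ be the sheaf $S\mapsto H^0(X_S,\calU)$.

\begin{lemma}\label{cell}
The following statements hold.
\begin{enumerate}
\item The subspace $\Gr_{P,\mu}$ is open and dense in $\Gr_{G,\mu}$, and $q$ is open.
\item Let $y\in\Gr^\sst_{M,\mu}(C)$ and write $\calE_y\simeq\calE_{b'}$. Then \textup{(R4)} applies to $(P,b')$. The natural map from $F_y:=q^{-1}(y)$ to $\tM$ is an $\calN$-torsor, and $\tM^\sst$ is connected and dense in $\tM$.
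\item If $i\in\Delta(b)$, then $\calN$ is smooth and connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $U'\subseteq B$ be the unipotent radical opposite to $U$. As $\mu$ is dominant, $L^+B$ fixes the point $\mu(\xi)^{-1}$. The first congruence subgroup of $L^+G$ lies in $L^+P\cdot L^+U'$. So $\Gr_{P,\mu}$ is the full preimage of the open dense $P$-orbit in the flag variety of (R3).

By $L^+M$-equivariance, $q$ is v-locally a product with $L^+U/\mu(\xi)^{-1}L^+U\mu(\xi)$. Filtering $U$ by root groups exhibits this quotient as an iterated torsor under the groups $B^+_{\mathrm{dR}}/\xi^{-\langle a,\mu\rangle}$, for $a$ a root in $U$. It is therefore a connected smooth diamond, and $q$ is open.

(2) Let $\theta=\bar\mu-\nu_b$. The element $b'$ is basic in $M$ with $\kappa_M(b')=\kappa_M(b)-\mu^\natural$, so $\nu_{b'}=-\theta_M$. The slopes of $\calE_{b'}\times^M\Lie U$ are the numbers $\langle a,\theta_M\rangle$, for $a$ a root in $U$. They are negative by \eqref{projection} and \eqref{hyp}.

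The space $\tM$ classifies torsors under $\calU_y=\calE_y\times^MU$. Represent $y$ by an element of $M(B^+_{\mathrm{dR}}(C))\mu(\xi)^{-1}$. Then $\Ad(y)$ maps the lattice $\Lie U\otimes B^+_{\mathrm{dR}}$ into itself. So the identification of $\calU_y$ with $\calU$ away from $\infty$ extends to a homomorphism $\calU_y\to\calU$. By Beauville--Laszlo glueing, a $\calU_y$-torsor with a meromorphic trivialization away from $\infty$ is a point of $LU/yL^+Uy^{-1}$. The trivialization extends over $\infty$ on the induced $\calU$-torsor exactly when this point lies in $L^+U/yL^+Uy^{-1}=F_y$. Thus $F_y$ classifies $\calU_y$-torsors with a trivialization of the induced $\calU$-torsor.

The graded pieces of the lower central series of $\calU$ are sums of bundles $\calO(\lambda)$ with $\lambda=-\langle a,\nu_b\rangle\geq0$. By (R2), every $\calU$-torsor on $X_S$ is trivial v-locally on $S$. Hence $F_y\to\tM$ is an $\calN$-torsor. Since $F_y$ is connected, so is $\tM$, and Lemma \ref{purity} applies by (R4).

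(3) Now all the slopes $\lambda$ above are positive, and $\calN$ is an iterated extension of the smooth groups $H^0(\calO(\lambda))$. These are connected for $\lambda\leq1$ by (R2). For $\lambda>1$, restriction to $\infty$ makes $H^0(\calO(\lambda))$ an extension of an affine space by $H^0(\calO(\lambda-1))$. We conclude with Lemma \ref{fibration}.
\end{proof}

\subsection{Connectedness of period domains.}

\begin{lemma}\label{levi}
If $(G,b,\mu)$ is positive and $b$ is not basic, then $(M_i,b,\mu)$ is positive for some $i\in\Delta(b)$.
\end{lemma}
\begin{proof}
Let $\theta=\bar\mu-\nu_b$ and choose $i\in\Delta(b)$ minimizing $c_i(\theta)/|e_i|$. For $j\in\Delta(b)\setminus\{i\}$ we have $(e_i,e_j)<|e_i||e_j|$. So \eqref{projection} gives $c_j^{M_i}(\theta)>c_j(\theta)-c_i(\theta)|e_j|/|e_i|\geq0$.
\end{proof}

\begin{proposition}[cf.\ \cite{GL}]\label{period}
If $(G,b,\mu)$ is positive, then $\Gr_{G,\mu}^\sst$ is connected and dense in $\Gr_{G,\mu}$. Consequently, $\Gr^\sst_{G,\leq\mu}$ is connected.
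\end{proposition}
\begin{proof}
The second claim follows from the first, since $\Gr_{G,\mu}$ is dense in $\Gr_{G,\leq\mu}$. We prove the first for all $C$, by induction on the cardinality of $\Delta(b)$.

Suppose that $b$ is basic. By (R1), $[\Gr_{G,\mu}/G_b(\Qp)]$ is open in the stack of all modifications $\calE\dashrightarrow\calE'$ of type $\mu$. The projection of this stack to $\calE\in\Bun_G$ is \'etale locally a product with the smooth diamond $\Gr_{G,-w_0\mu}$, where $w_0$ is the longest Weyl group element. So Lemma \ref{purity} applies.

Otherwise, choose $M=M_i$ by Lemma \ref{levi}. Then \eqref{hyp} holds, and by induction $\Gr^\sst_{M,\mu}$ is connected and dense in $\Gr_{M,\mu}$. Consider the open subspace
\[\Omega=q^{-1}(\Gr^\sst_{M,\mu})\cap\Gr_{G,\mu}^\sst.\]
Its fiber over a point $y:\Spd C'\to\Gr^\sst_{M,\mu}$ is the preimage of $\tM^\sst$ in $F_y$. By Lemma \ref{cell} over $C'$ and Lemma \ref{fibration}, this fiber is connected and dense in $F_y$. Since $q$ is open, $\Omega$ is dense in $\Gr_{P,\mu}$, and hence in $\Gr_{G,\mu}$. The open map $\Omega\to\Gr^\sst_{M,\mu}$ is surjective on points of rank one. It is then surjective, because the $(R,R^+)$-points of both sides do not depend on $R^+$. By Lemma \ref{fibration}, $\Omega$ is connected. As $\Omega$ is dense in $\Gr^\sst_{G,\mu}$, we are done.
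\end{proof}

\section{Geometric connected components at infinite level.}

\subsection{The three actions and the period map.}
Suppose from now on that $(G,b,\mu)$ is HN-irreducible. The space $\Sht_{G,b,\mu,\infty}$ over $\Div^1_E=[\Spd\Cp/W_E]$ classifies modifications $\beta:\calE_1\dashrightarrow\calE_b$ bounded by $\mu$ at the given divisor, and $\Shtg$ is its pullback to $\Spd\Cp$. The group $W_E$ acts through $\Spd\Cp$. The other two actions are $\beta\star g=\beta\circ g$ for $g\in G(\Qp)$ and $\beta\star j=j^{-1}\circ\beta$ for $j\in G_b(\Qp)$. All of this is functorial in $(G,b,\mu)$.

We write $\Sht_G$ for the base change to $\Spd C$. By (R1) and (R3), the period map
\[\Sht_G\to\Gr^\sst_{G,\leq\mu}\]
is a $G(\Qp)$-torsor. By Proposition \ref{period} and Lemma \ref{torsor}, the group $G(\Qp)$ is transitive on $\pi_0(\Sht_G)$. Let $H$ be the monodromy group. Our goal is to show that $H\supseteq G^+$. As $G^+$ is normal, we may check this on any one component. Since $H$ can only shrink when $C$ grows, we may also enlarge $C$ whenever we need a $C$-point of a non-empty space.

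\subsection{The case of a simple adjoint group.}\label{simple}
In this subsection $G$ is adjoint and $\Qp$-simple, so $\Lie G$ is a simple Lie algebra over $\Qp$.

Suppose that $M=M_i$ satisfies \eqref{hyp} and that $(M,b,\mu)$ is positive. By Proposition \ref{period} we may choose $y\in\Gr^\sst_{M,\mu}(C)$. Let $b'$, $F_y$ and $\tM$ be as in Lemma \ref{cell}. The invariant $\kappa_G$ vanishes on $F_y$, and hence on $\tM$. So the trivializations of the $G$-bundle form a $G(\Qp)$-torsor $Z$ over the connected smooth diamond $\tM^\sst$. We obtain $G(\Qp)$-equivariant maps
\begin{equation}\label{roof}
\Sht_G\longleftarrow F_y\times_{\tM}Z\longrightarrow Z.
\end{equation}
The right map is an $\calN$-torsor, and the left map is equivariant for $\calN\subseteq\Aut(\calE_b)$.

The next proposition takes the place of Chen's theorem on generic crystalline representations. For smoothness at infinite level in a related setting, see \cite{IW20}.

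\begin{proposition}\label{open}
The monodromy group $H_Z$ of $Z$ is open in $G(\Qp)$.
\end{proposition}
\begin{proof}
The group $J'=M_{b'}(\Qp)$ acts on $Z$ and commutes with $G(\Qp)$. Let $Z^0$ be a component with stabilizer $H_Z$, and let $r:J'\to N(H_Z)/H_Z$ be as in Lemma \ref{torsor}(3). Now $Z$ is also a $J'$-torsor over the fiber of $[\tM/J']\to\Bun_G$ at the trivial bundle, and this fiber is a smooth diamond by (R4). Fix a compact open subgroup $K'\subseteq J'$. By Lemma \ref{torsor}(1) for this second torsor, $K'Z^0$ is open in $|Z|$. Hence, for $x\in Z^0$, the set
\[N'=\{g\in G(\Qp)\mid xg\in K'Z^0\}\]
is open. It is the preimage of $r(K')$ in $N(H_Z)$.

Thus $H_Z$ is a closed normal subgroup of the open subgroup $N'$, and $N'/H_Z$ is a quotient of $K'$. Closed subgroups and Hausdorff quotients of $p$-adic Lie groups are Lie groups, and continuous homomorphisms between such groups are analytic \cite[Part II, Chapters IV--V]{Ser92}. So $\Lie H_Z$ is an ideal of $\Lie G$ of codimension at most $\dim K'=\dim M<\dim G$. As $\Lie G$ is simple, $\Lie H_Z=\Lie G$.
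\end{proof}

For non-basic $b$ we need a point of $\Sht_G$ that comes from a proper Levi subgroup. The next lemma is a weak substitute for Gashi's theorem \cite{Gas10}. It is easy because we do not prescribe the Levi.

\begin{lemma}\label{walk}
Suppose that $b$ is not basic. There are $i\in\Delta(b)$ and an $M_i$-dominant $\lambda\in X_*(T)$ whose $G$-dominant conjugate is $\leq\mu$, such that $\kappa_{M_i}(b)=\lambda^\natural$ and $(M_i,b,\lambda)$ is positive.
\end{lemma}
\begin{proof}
Consider the irreducible representation of the dual group with highest weight $\mu$. Applying simple lowering operators gives a sequence of its weights $\mu=\lambda_0,\dots,\lambda_m=w_0\mu$ in which each $\lambda_k-\lambda_{k+1}$ is a simple coroot. Let $M_\nu$ be the centralizer of $\nu_b$. The kernel of $\pi_1(M_\nu)_\Gamma\to\pi_1(G)_\Gamma$ is generated by the classes $a_j$ of the simple coroots in the orbits $j\in\Delta(b)$. Since $\kappa_G(b)=\mu^\natural$, we can write
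\[\lambda_k^\natural-\kappa_{M_\nu}(b)=\sum_{j\in\Delta(b)}n_{j,k}\,a_j\quad\text{in }\pi_1(M_\nu)_\Gamma,\qquad n_{j,k}\in\mathbb Z.\]
Tensoring with $\mathbb R$ shows that $n_{j,k}=c_j(\bar\lambda_k-\nu_b)$.

For $k=0$ these integers are all positive. For $k=m$ none is positive, because $\nu_b-\bar\lambda_m$ is dominant. Each step changes at most one of them, and lowers it by $1$. So there are $k$ and $i$ with $n_{i,k}=0$ and $n_{j,k}>0$ for all $j\in\Delta(b)\setminus\{i\}$. Then $\kappa_{M_i}(b)=\lambda_k^\natural$, and \eqref{projection} gives $c_j^{M_i}(\bar\lambda_k-\nu_b)=n_{j,k}>0$ for these $j$. Let $\lambda$ be the $M_i$-dominant conjugate of $\lambda_k$ under the Weyl group of $M_i$. As $\lambda-\lambda_k$ is a sum of positive coroots of $M_i$, both properties persist.
\end{proof}

\begin{theorem}\label{simplethm}
If $G$ is adjoint and $\Qp$-simple, then $H\supseteq G^+$.
\end{theorem}
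\begin{proof}
\emph{Suppose that $b$ is not basic.} Choose $M$ by Lemma \ref{levi} and form \eqref{roof}. By Lemmas \ref{cell}(3) and \ref{fibration}, the right map is bijective on components. So $H$ contains a conjugate of $H_Z$. By Proposition \ref{open}, the stabilizer of every component of $\Sht_G$ is open.

Now let $(M_i,\lambda)$ be as in Lemma \ref{walk}. By Proposition \ref{period} we may choose a $C$-point of $\Gr^\sst_{M_i,\lambda}$. Its $M_i$-bundle is trivial, because $\kappa_{M_i}(b)=\lambda^\natural$. We obtain a modification of $M_i$-bundles $\beta:\calE_1\dashrightarrow\calE_b$ of type $\lambda$, which defines a point of $\Sht_G$. Take $H$ to be the stabilizer of its component.

Let $U_1$ and $U_2$ be the unipotent radicals of the two opposite parabolics with Levi factor $M_i$. Choose a $\Qp$-point $z$ of the center of $M_i$ such that conjugation by $z$ contracts $U_1(\Qp)$ and conjugation by $z^{-1}$ contracts $U_2(\Qp)$. Being central in $M_i$, the element $z$ lies in $G_b(\Qp)$ and satisfies $\beta\circ z=z\circ\beta$. By Lemma \ref{torsor}(3), $z$ normalizes $H$. Since $H$ is open, it contains $U_1(\Qp)$ and $U_2(\Qp)$. The subgroup that these two generate is normalized by the open dense subset $U_1(\Qp)M_i(\Qp)U_2(\Qp)$, which generates $G(\Qp)$. By Tits' theorem this subgroup contains $G^+$.

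\emph{Suppose that $b$ is basic}, and let $J=G_b(\Qp)$. We use the duality of the two towers (cf.\ \cite[\S23.3]{SW20}). Regard $\beta^{-1}$ as a modification of $\calE_1$. By (R1) and (R3), this makes $\Sht_G$ a $J$-torsor over the space $\Gr^\sst_{G,\leq-w_0\mu}$ attached to the positive triple $(G,1,-w_0\mu)$. By Proposition \ref{period} and Lemma \ref{torsor}(2), $J$ is transitive on $\pi_0(\Sht_G)$. By Lemma \ref{torsor}(3), $H$ is normal and $r:J\to G(\Qp)/H$ is surjective. By Tits' theorem it remains to exclude $H=1$.

Assume that $H=1$. Then $J$ surjects continuously onto $G(\Qp)$, so it is not compact, and $G_b$ is isotropic \cite{Pra82}. This means that there is a non-trivial cocharacter $\chi$ of $G_{\Qb}$ with $\chi=\Ad(b)\sigma(\chi)$. After $\sigma$-conjugating $b$, we may assume that $\chi$ is a dominant cocharacter of $T$. Then $\sigma(\chi)$ is dominant and conjugate to $\chi$, so it equals $\chi$. Hence $\chi$ is defined over $\Qp$ and $b$ centralizes it. It follows that $b\in M(\Qb)$ for some $M=M_i$.

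Condition \eqref{hyp} holds by HN-irreducibility, and $(M,b,\mu)$ is positive because $b$ is basic. So we can form \eqref{roof}. This time $\calN$ is the nilpotent group $J\cap U(\Qb)$. The closure $D$ of $r(\calN)$ in $G(\Qp)$ is nilpotent as well. The map $c:|\Sht_G|\to G(\Qp)$ of Lemma \ref{torsor} induces, through \eqref{roof}, a continuous equivariant map $|Z|\to D\backslash G(\Qp)$. The target is totally disconnected, so $H_Z$ lies in a conjugate of $D$. But $H_Z$ is open by Proposition \ref{open}, and $G(\Qp)$ has no open nilpotent subgroup since $\Lie G$ is simple. This is a contradiction.
\end{proof}

\subsection{The general case.}\label{general}
Let $f:(G',b',\mu')\to(G,b,\mu)$ be a map of HN-irreducible triples such that $G'\to G$ is surjective with central kernel. Then $\Gr_{G',\leq\mu'}\to\Gr_{G,\leq\mu}$ is a map of proper spatial diamonds, and it is bijective on geometric points by the Cartan decomposition. So it is an isomorphism \cite[Lemma 12.5]{Sch17}. It matches the semistable loci, and therefore $\Sht_G=\Sht_{G'}\times^{G'(\Qp)}G(\Qp)$. By Lemma \ref{torsor}(4), the monodromy groups satisfy
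\begin{equation}\label{push}
H=\overline{f(H')}.
\end{equation}

\begin{corollary}\label{contains}
For every quasi-split $G$ we have $H\supseteq G^+$.
\end{corollary}
\begin{proof}
Suppose that $G$ is adjoint, with simple factors $G_k$. The induced triples are HN-irreducible and $\Sht_G=\prod_k\Sht_{G_k}$. Fixing $C$-points in all other factors gives a $G_k(\Qp)$-equivariant map $\Sht_{G_k}\to\Sht_G$. By Theorem \ref{simplethm}, each normal subgroup $G_k^+$ lies in $H$.

In general, \eqref{push} now shows that the closure of the image of $H$ in $G^\ad(\Qp)$ contains the image of $G^+$. The commutator map of $G(\Qp)$ factors through a continuous map $G^\ad(\Qp)^2\to G(\Qp)$. As $H$ is closed, it contains $[G^+,G^+]=G^+$.
\end{proof}

The case of a torus is Lubin--Tate theory (see \cite{Che13,Gle26}); we recall it to fix signs. Let $\pi\in E$ be a uniformizer and let $\chi_\pi:W_E\to O_E^\times$ be its Lubin--Tate character. If $\gamma$ lifts the $n$-th power of the arithmetic Frobenius, put $\Art_E(\gamma)=\pi^{-n}\chi_\pi(\gamma)$. By \cite{LT65}, this is the reciprocity character that sends geometric Frobenius elements to uniformizers. This normalization is the one that matches the slope convention for $\calE_b$. For a torus $A$ and a cocharacter $\mu$ defined over $E$, let $\Nm_\mu=N_{E/\Qp}\circ\mu:\Res_{E/\Qp}\Gm\to A$.

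\begin{lemma}\label{tori}
Let $A$ be a torus, let $\mu$ be defined over $E$, and let $\kappa_A(b)=\mu^\natural$. Then $A(\Qp)=A_b(\Qp)$ is simply transitive on $\pi_0(\Sht^{\mathrm{geo}}_{A,b,\mu,\infty})$. An element $j\in A_b(\Qp)$ acts as $j^{-1}\in A(\Qp)$, and $\gamma\in W_E$ acts as $\Nm_\mu(\Art_E(\gamma))\in A(\Qp)$.
\end{lemma}
\begin{proof}
The space is an $A(\Qp)$-torsor over $\Gr_{A,\mu}=\Spd\Cp$, hence a trivial one. As $A$ is commutative, $j^{-1}\circ\beta=\beta\circ j^{-1}$. For the last claim, functoriality along $\Nm_\mu$ reduces us to $A=\Res_{E/\Qp}\Gm$ with its tautological cocharacter. Then $\calE_b$ is the line bundle $\calO(-1)$ on the curve for $E$, and $t=\beta^{-1}$ is a non-zero section of $\calO(1)$ vanishing at the given divisor. By \cite[\S II.2.1]{FS}, these sections over $\Cp$ are the non-zero elements of the rational Tate module of the Lubin--Tate group, and they satisfy $\varphi_E(t)=\pi t$. The right action of $g\in E^\times$ replaces $t$ by $g^{-1}t$. That of $\gamma$ replaces $t$ by $\varphi_E^n(\gamma^{-1}t)=\pi^n\chi_\pi(\gamma)^{-1}t=\Art_E(\gamma)^{-1}t$.
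\end{proof}

We now define the maps in Theorem \ref{main}, as in \cite{Gle26}. The norm map $\Nm_\mu^{E,\circ}$ is the composite of $\Nm_\mu:E^\times\to T(\Qp)$ with $T(\Qp)\to G(\Qp)_\circ$. For the determinant, choose a z-extension $f:G'\to G$ \cite[\S1]{Kot82}. Its kernel $S$ is a central induced torus, and $G'^{\,\der}=G^\scn$. As $X_*(S)$ is a permutation module, $H^1(E,X_*(S))=0$, so $\mu$ lifts to a cocharacter $\mu'$ of $f^{-1}(T)$ defined over $E$. By \cite[\S6.5]{Kot97}, $b$ lifts to an element $b'\in G'(\Qb)$ whose class lies in $B(G',\mu')$. The triple $(G',b',\mu')$ is again HN-irreducible. By Kneser's theorem \cite{Kne65}, $G'(\Qp)_\circ=G'^{\,\ab}(\Qp)$. Since $H^1(\Qp,S)=0$, we have $G_b(\Qp)=G'_{b'}(\Qp)/S(\Qp)$. The map $\det_b^\circ$ is the one induced by
\[G'_{b'}(\Qp)\to G'^{\,\ab}(\Qp)=G'(\Qp)_\circ\to G(\Qp)_\circ.\]

\begin{proof}[Proof of Theorem \ref{main}]
Take $C=\Cp$. Functoriality gives maps
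\[\pi_0(\Sht_G)\longleftarrow\pi_0(\Sht_{G'})\longrightarrow\pi_0(\Sht_{G'^{\,\ab}})\]
that are equivariant for $G'(\Qp)\times G'_{b'}(\Qp)\times W_E$. By Corollary \ref{contains}, the transitive action of $G'(\Qp)$ on the middle set factors through $G'^{\,\ab}(\Qp)$. By Lemma \ref{tori}, this group is simply transitive on the right set. So the right map is bijective and $H'=G^\scn(\Qp)$. By \eqref{push}, $H=G^+$, which proves (1).

Lemma \ref{tori} now gives (2) and (3) for $G'$. The left map is surjective because $G'(\Qp)\to G(\Qp)$ is. Moreover $G'_{b'}(\Qp)\to G_b(\Qp)$ is surjective, and the determinant and norm maps of $G$ are induced by those of $G'$. So (2) and (3) hold for $G$.
\end{proof}

\begin{remark}
Let $K\subseteq G(\Qp)$ be a compact open subgroup. By Lemma \ref{torsor}(1), $\pi_0(\Sht_G/K)=\pi_0(\Sht_G)/K$. If $G^\der$ is simply connected, the determinant map therefore identifies the geometric components at level $K$ with those of the space for $G^\ab$ at level $\det(K)$. This recovers \cite[Conjecture 4.30]{RV14} for quasi-split groups.
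\end{remark}

\end{document}
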